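\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Mod}{\operatorname{Mod}^{\pm}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Finite rigidity of the non-separating curve complex]{A short proof of finite rigidity for the non-separating curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of De Pool's theorem that, in genus at least three, the non-separating curve complex is an increasing union of finite rigid sets. One argument covers both closed and punctured surfaces.
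\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of finite type. Its \emph{curve complex} $\mathcal C(S)$ has a vertex for each isotopy class of essential simple closed curves, and a simplex for each family of classes that can be realized disjointly. Ivanov \cite{Iv} proved that, in genus at least two, every automorphism of $\mathcal C(S)$ comes from the extended mapping class group $\Mod(S)$; see also Luo \cite{Luo}.

Aramayona and Leininger showed that this rigidity is already visible in finite subcomplexes. They found a finite subcomplex all of whose locally injective simplicial maps to $\mathcal C(S)$ are induced by mapping classes \cite{AL1}, and later exhausted $\mathcal C(S)$ by such \emph{finite rigid sets} \cite{AL2}.

De Pool \cite{DP} obtained the corresponding results for the subcomplex $\N(S)$ spanned by the non-separating curves. Our purpose is to give a simpler proof of his two theorems.

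\begin{theorem}[De Pool]\label{thm:fr}
If $S$ has genus at least three, then $\N(S)$ contains a finite subcomplex $X$ with the following property: each locally injective simplicial map $X\to\N(S)$ is the restriction of exactly one element of $\Mod(S)$.
\end{theorem}

\begin{theorem}[De Pool]\label{thm:exh}
If $S$ has genus at least three, then $\N(S)$ is the union of an increasing sequence $X_1\subset X_2\subset\cdots$ of finite subcomplexes, each having the property in Theorem \ref{thm:fr}.
\end{theorem}

Restricting a map to each $X_i$ gives the following special case of a theorem of Irmak \cite{Ir}.

\begin{corollary}
If $S$ has genus at least three, each locally injective simplicial self-map of $\N(S)$ is induced by exactly one element of $\Mod(S)$.
\end{corollary}

The proof in \cite{DP} lists the curves of a rigid set, reconstructs the gluing pattern of a pants decomposition, and then locates the remaining curves family by family. A case analysis over the generators of $\Mod(S)$ gives the exhaustion. All this is done for closed surfaces, and then again with more curves for punctured ones.

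We replace it by two independent statements.
\begin{enumerate}
\item[(A)] For every finite set $F$ of vertices, a locally injective simplicial map with sufficiently large finite domain agrees \emph{on $F$} with a mapping class.
\item[(B)] There is a finite set from which all vertices are obtained by repeatedly adjoining the unique common neighbor of some vertices already present.
\end{enumerate}
Statement (B) takes care of whatever auxiliary curves are used in (A), so these never have to be listed or located. Then (A) reduces to counting the curves in a multicurve (Lemma \ref{lem:handles}), and no gluing pattern has to be reconstructed. The price is that our rigid sets are less explicit than De Pool's.

Several ideas come from earlier work. Enlarging a rigid set by uniquely determined curves, and comparing mapping classes on overlapping translates of a set, are methods of \cite{AL2}. The outline for (A), which starts from intersection number one and passes through a generating set, is the usual one for such theorems (compare \cite{Luo,Ir}), and Lemma \ref{lem:slopes}(2) is a form of Ivanov's criterion for intersection number one \cite{Iv}. Hern\'andez Hern\'andez \cite{HH} proved the analogue of (B) for $\mathcal C(S)$. From him we take the use of closed chains and the plan of checking invariance under generating twists. What shortens that check here is that the starting set can be replaced by an equivalent one on which a given twist is easy to compute (Lemmas \ref{lem:fans} and \ref{lem:flags}).

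No rigidity theorem is used. We need only standard surface topology and a generating set for the pure mapping class group.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects elementary facts about curves. Section \ref{sec:frs} reduces the theorems to (A) and (B), which are proved in Sections \ref{sec:A} and \ref{sec:B}, respectively.

\section{Preliminaries}\label{sec:prelim}

From now on, $S$ is the complement of $n\geq0$ punctures in a closed orientable surface $\bar S$ of genus $g\geq3$. Our reference for surface topology, including the change of coordinates principle, is \cite{FM}.

\subsection{Curves}
A \emph{curve} is the isotopy class of a simple closed curve that bounds no disk with at most one puncture. Curves are always drawn in minimal position, and a curve \emph{in} a subsurface is understood not to be parallel to its boundary. Two curves \emph{cross} if $i(a,b)\neq0$ and are \emph{disjoint} otherwise. They are \emph{adjacent} if they are disjoint and distinct.

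A \emph{chain} is a sequence of curves in which consecutive curves intersect once and all other pairs are adjacent. A \emph{closed chain} is a cyclically ordered set with the same property.

We write $T_a$ for the Dehn twist about $a$. If $i(a,b)=1$, then $T_a^{\pm1}b=T_b^{\mp1}a$, so the two-element set
\[E(a,b)=\{T_ab,\;T_a^{-1}b\}\]
is symmetric in $a$ and $b$. An orientation-reversing mapping class that fixes $a$ and $b$ exchanges its two elements.

Let $R$ be a finite set of curves, each of which crosses another. The subsurface \emph{filled} by $R$ is a regular neighborhood of their union, together with all complementary disks having at most one puncture. Let $\partial R$ be the set of curves on its boundary. A curve disjoint from all curves of $R$ can be isotoped off this subsurface. It therefore belongs to $\partial R$, or lies in a component of $S\setminus\partial R$ containing no curve of $R$.

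We use the Alexander method \cite[Proposition 2.8]{FM} in the following form. Suppose that $R$ fills $S$ and that no three of its curves cross pairwise. An orientation-preserving mapping class fixing each curve of $R$ has a representative preserving each of them. If this representative fixes every vertex and every oriented edge of the graph $\bigcup R$, then the mapping class is trivial.

\subsection{Non-separating curve complex}
A \emph{multicurve} is a set of pairwise adjacent curves. The simplices of $\N=\N(S)$ are the multicurves consisting of non-separating curves. We identify a set of vertices with the full subcomplex that it spans.

A multicurve has at most $\xi=3g-3+n$ elements, with equality exactly for pants decompositions. Once-punctured annuli count as pairs of pants.

\begin{lemma}\label{lem:pants}
Let $\sigma$ be a non-empty multicurve of non-separating curves on any orientable finite-type surface. Each complementary component that is not a pair of pants contains infinitely many non-separating curves of the surface. Hence $\sigma$ extends to a pants decomposition by non-separating curves.
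\end{lemma}
\begin{proof}
This is clear for a component of positive genus. Otherwise the component is a sphere with at least four ends. As the curves of $\sigma$ do not separate, two of its boundary circles are joined by an arc outside it. Any of the infinitely many curves in the component that separate these two circles will do.
\end{proof}

\subsection{Handles}
A \emph{$k$-handle} is a subsurface of genus one with one boundary circle and $k$ punctures. Its pants decompositions have $k+1$ curves.

\begin{lemma}\label{lem:slopes}
Let $x$ and $y$ be distinct curves in a $0$-handle $U$. Then $x$ crosses $y$, and the following hold.
\begin{enumerate}
\item If a curve $y'$ of $S$ crosses $x$ and is adjacent to $y$, then $y$ is the only curve in $U$ disjoint from $y'$.
\item If moreover a curve $x'$ crosses $y$, is adjacent to $x$ and is disjoint from $y'$, then $i(x,y)=1$.
\item If $i(x,y)=1$, the curves in $U$ meeting both $x$ and $y$ once are those of $E(x,y)$.
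\end{enumerate}
\end{lemma}
\begin{proof}
Collapse $\partial U$ to a point to obtain a torus. Curves and essential arcs in $U$ are classified by their slopes, that is, their homology classes in this torus up to sign. The intersection number of a curve with a curve or an arc is the absolute value of the determinant of the two slopes. This gives the first assertion and (3).

In (1), the curve $y'$ is not contained in $U$, so it meets $U$ in essential arcs. These miss $y$, so they have the slope of $y$ and cross every other curve in $U$. In (2), we obtain disjoint arcs with the slopes of $x$ and $y$. They become loops in the torus meeting in a single point, so the determinant is $\pm1$.
\end{proof}

\section{Finite rigid sets}\label{sec:frs}

A simplicial map $\phi\colon X\to\N$ is \emph{locally injective} if it is injective on the closed star of every vertex. Such a map preserves adjacency, and it is injective on any set of vertices with a common neighbor in $X$.

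A finite subcomplex $X$ is a \emph{finite rigid set} if each such $\phi$ is the restriction of a mapping class. This mapping class is unique exactly when $X$ has trivial pointwise stabilizer in $\Mod(S)$.

\begin{definition}
A statement about $\phi$ holds \emph{eventually} if there is a finite set $X_0\subset\N$ such that it holds for every locally injective simplicial map $\phi\colon X\to\N$ whose domain is a full subcomplex containing $X_0$.
\end{definition}

If each of finitely many statements holds eventually, then so does their conjunction. In particular, we may always assume that the domain contains any finitely many curves that occur in an argument.

\begin{definition}[cf. \cite{AL2,HH}]
A finite set $B\subset\N$ \emph{determines} a vertex $c$ if $c$ is the only vertex of $\N$ adjacent to every element of $B$. For $F\subset\N$, let $F^0=F$, and obtain $F^{k+1}$ from $F^k$ by adding all vertices determined by subsets of $F^k$. We put $\cl F=\bigcup_kF^k$.
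\end{definition}

Note that $F'\subset\cl F$ implies $\cl{F'}\subset\cl F$, and that $h\cl F=\cl{hF}$ for every $h\in\Mod(S)$.

\begin{lemma}\label{lem:criterion}
Let $F\subset\N$ be a finite set with trivial pointwise stabilizer. Suppose that $\phi$ eventually agrees on $F$ with a mapping class, and that $\cl F=\N$. Then, for all large $k$, the complex $F^k$ is a finite rigid set with trivial pointwise stabilizer.
\end{lemma}
\begin{proof}
The sets $F^k$ are finite and exhaust $\N$. Hence, for large $k$, every locally injective simplicial map $\phi\colon F^k\to\N$ agrees on $F$ with some $h\in\Mod(S)$, which is unique. The map $h^{-1}\phi$ preserves adjacency. So if it fixes $F^j$ pointwise, where $j<k$, then it fixes $F^{j+1}$ pointwise. By induction, $\phi=h$ on $F^k$.
\end{proof}

\section{Rigidity on a prescribed finite set}\label{sec:A}

\subsection{Detecting intersections}
The following count is the main step.

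\begin{lemma}\label{lem:handles}
Let $k\in\{0,1\}$, and let $F\subset\N$ be a finite set of curves in a $k$-handle $U$. Then $\phi(F)$ is eventually contained in a $k$-handle.
\end{lemma}
\begin{proof}
Let $W$ be the complement of $U$, and let $Q$ be a pants decomposition of $W$ by non-separating curves. Then $|Q|=\xi-k-2$.

We first find, for each $q\in Q$, a non-separating curve $q'$ in $W$ such that $\phi(q')$ eventually crosses $\phi(q)$. As $W$ has genus at least two, $q$ lies in a two-holed torus $V\subset W$ whose boundary curves are non-separating. By Lemma \ref{lem:pants}, we can extend $\partial V\cup\{q\}$ to a simplex $\sigma\cup\{q\}$ with $\xi$ vertices, where $q\notin\sigma$. By the same lemma, there is a non-separating curve $q'\neq q$ in $V$ adjacent to all curves of $\sigma$. The curves $\phi(q)$ and $\phi(q')$ are distinct, and each completes $\phi(\sigma)$ to a pants decomposition. So they cross.

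Enlarge $F$ so that it contains $k+3$ pants decompositions of $U$, no two sharing a curve; for this, use curves with $k+3$ different slopes. The map $\phi$ is injective on $F$, since any $q\in Q$ is a common neighbor. Put
\[R=\{\phi(q),\phi(q') : q\in Q\},\qquad \Delta=\partial R.\]
Each curve of $R$ crosses another, so none belongs to $\Delta$. Thus $\phi(Q)\cup\Delta$ is a multicurve with $|Q|+|\Delta|$ elements, which gives $|\Delta|\leq k+2$. It follows that one of the chosen pants decompositions $P$ of $U$ satisfies $\phi(P)\cap\Delta=\emptyset$. Every curve of $\phi(F)$ is adjacent to every curve of $R$. Hence
\[\phi(Q)\cup\Delta\cup\phi(P)\]
is a multicurve with $\xi-1+|\Delta|$ elements, and so $|\Delta|\leq1$.

On the other hand, a curve of $\phi(P)$ lies in a component of $S\setminus\Delta$ that contains no curve of $R$. Therefore $\Delta$ is a single separating curve, $R$ lies on one side of it, and $\phi(F)$ lies on the other side $U'$. The multicurve above has $\xi$ elements, so $\phi(P)$ is a pants decomposition of $U'$. If $U'$ has genus $g'$ and $n'$ punctures, this says that
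\[3g'-2+n'=k+1\leq2.\]
Since $U'$ contains non-separating curves, $g'\geq1$. Thus $(g',n')=(1,k)$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $a$ and $b$ be vertices of $\N$.
\begin{enumerate}
\item If $i(a,b)=1$, then eventually $i(\phi(a),\phi(b))=1$.
\item If $i(a,b)=1$, then eventually $\phi(E(a,b))=E(\phi(a),\phi(b))$.
\item If $a$ and $b$ bound a once-punctured annulus, then eventually so do $\phi(a)$ and $\phi(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i(a,b)=1$, the four curves of $\{a,b\}\cup E(a,b)$ lie in a $0$-handle and have a common neighbor. By Lemma \ref{lem:handles}, their images are eventually four distinct curves in a $0$-handle. In particular, $\phi(a)$ crosses $\phi(b)$.

Extend $a,b$ to a chain $b',a,b,a'$. By the previous paragraph, $\phi(b')$ eventually crosses $\phi(a)$, and $\phi(a')$ eventually crosses $\phi(b)$. As $\phi$ preserves adjacency, Lemma \ref{lem:slopes}(2) gives (1). Each curve of $E(a,b)$ meets $a$ and $b$ once, so (2) follows from (1) and Lemma \ref{lem:slopes}(3).

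In (3), the curves $a$ and $b$ lie in a $1$-handle. Their images are eventually two adjacent non-separating curves in a $1$-handle. Such curves cut it into two pairs of pants, and the one containing the puncture is the required annulus.
\end{proof}

\subsection{Constructing the curves}\label{sec:wheel}
Draw a wheel graph on the sphere. It has a hub $o$, rim vertices $b_1,\dots,b_g$, spokes $a_i=ob_i$ and rim edges $c_i=b_ib_{i+1}$, with indices modulo $g$. Remove a small open disk around each vertex, and take $\bar S$ to be the double of the resulting planar surface (Figure \ref{fig:wheel}).

Each vertex of the wheel gives a curve, namely the boundary of its disk, and each edge doubles to a curve. We keep the same names for these $3g+1$ curves and call their set $C$. A vertex curve and an edge curve meet once if they are incident in the wheel, and all other pairs are disjoint. In particular, the curves are non-separating. They are distinct, because no two of them cross the same set of curves.

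Each face of the wheel gives two complementary disks of $C$. We put all the punctures in one of the two disks coming from the triangle $ob_1b_g$. This disk $H$ is a hexagon, whose \emph{sides} are $o,a_1,b_1,c_g,b_g,a_g$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\fill[black!10] (135:1.2) -- (135:2.6) arc (135:45:2.6) -- (45:1.2) -- cycle;
\draw[thick] (0,0) circle (2.6);
\draw[dashed] (135:1.2) -- (95:2.6);
\draw[dashed] (135:1.2) -- (66:2.6);
\foreach \m/\w in {1/135,2/225,3/315,4/45}{
  \draw (\w:1.2) -- (\w:2.6);
  \draw (\w:1.2) -- ({\w+90}:1.2);
  \node at (\w:2.87) {$a_{\m}$};
  \node at ({\w+45}:0.6) {$c_{\m}$};}
\foreach \m/\w in {1/135,2/225,3/315,4/45}{
  \node[circle,draw,thick,fill=white,inner sep=2pt] at (\w:1.2) {$b_{\m}$};}
\node at (95:2.85) {$s_1$};
\node at (66:2.85) {$s_2$};
\node at (112:2.3) {$\times$};
\node at (86:2.3) {$\times$};
\node at (0.7,1.5) {$H$};
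\node at (0:2.85) {$o$};
\end{tikzpicture}
\caption{One half of $S$, for $g=4$ and $n=2$. The hub is the outer circle. Together with $s_0=a_1$, the doubles of the dashed arcs form the fan $\Phi$.}
\label{fig:wheel}
\end{figure}

Let $u$ be a side of $H$. Choose an embedded arc $\gamma$ that starts on $u$, continues in the interior of $H$, and visits all the punctures, in the order $p_1,\dots,p_n$ say. Let $\gamma_j$ be its initial segment ending at $p_j$, with $\gamma_0$ its starting point. A regular neighborhood of $u\cup\gamma_j$ is an annulus with $j$ punctures, bounded by $u=u_0$ and a curve $u_j$. We call $\{u_0,\dots,u_n\}$ a \emph{fan at $u$}. Consecutive curves of a fan bound once-punctured annuli, and each $u_j$ meets the curves of $C$ exactly as $u$ does.

Fix a fan $\Phi=\{s_0,\dots,s_n\}$ at $a_1$ whose arc runs alongside $o$, and put
\[L=\Phi\cup\{b_1,c_1,b_2,\dots,c_{g-1},b_g\}\cup\{a_2\}.\]
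The crossing graph of $L$ is a tree: it consists of the chain $b_1,c_1,\dots,b_g$, with each $s_j$ attached to $b_1$ and with $a_2$ attached to $b_2$. We use two facts about $L$.
\begin{itemize}
\item The twists about the curves of $L$ generate the pure mapping class group of $S$. This is due to Humphries \cite{Hu} for $n=0$, and is \cite[Corollary 2.11(i)]{LP} in general. Consequently the group they generate is transitive on the vertices of $\N$.
\item Some orientation-reversing mapping class $\rho$ fixes every curve of $L$. Indeed, we can slide the arc of $\Phi$, with its punctures, onto $o\notin L$, and then exchange the two halves of the double.
\end{itemize}

\subsection{Proving the rigidity}

\begin{lemma}\label{lem:tree}
Eventually, $\phi$ agrees on $L$ with a mapping class.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:one}, we may assume that $\phi$ preserves all intersection numbers in $L$, and that $\phi(s_{j-1})$ and $\phi(s_j)$ bound a once-punctured annulus for each $j$. These annuli are distinct components of the complement of $\phi(\Phi)$, so they line up to form an annulus $A'$ containing all the punctures. The curve $\phi(b_1)$ crosses $A'$ in one arc, and the remaining curves of $\phi(L\setminus\Phi)$ miss it. Let $A$ be the corresponding annulus spanned by $\Phi$. (For $n=0$, take thin annuli around $s_0$ and $\phi(s_0)$.)

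Regular neighborhoods $M$ of $A\cup L$ and $M'$ of $A'\cup\phi(L)$ are obtained by plumbing annuli along the same tree. In this tree $b_2$ has valence three, and every other vertex has valence at most two. Three labeled points on a circle are unique up to homeomorphism. So, starting from $b_2$ and adding one annulus at a time, we obtain a homeomorphism $M\to M'$ that matches corresponding annuli and carries $\Phi$ to $\phi(\Phi)$, possibly reversing the order. Both $M$ and $M'$ have genus $g$ and contain all the punctures. Their complements are therefore unions of disks, and the homeomorphism extends to $S$.

After composing with its inverse, $\phi$ fixes $L\setminus\Phi$ pointwise, and either fixes $\Phi$ pointwise or reverses its order. It remains to exclude the reversal when $n\geq1$.

Let $d$ be obtained by pushing $b_g$ across one puncture inside $H$. Since $g\geq3$, both $b_g$ and $d$ are adjacent to $a_1,c_1,a_2$. By Lemma \ref{lem:one}(3), we may assume that $b_g=\phi(b_g)$ and $\phi(d)$ bound a once-punctured annulus. If $\phi(a_1)=s_n$, this annulus is disjoint from $s_n,c_1,a_2$. But these three curves bound the union of $A$ with the double of the triangle $ob_1b_2$, and so they separate $b_g$ from all the punctures. This is a contradiction.
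\end{proof}

Let $L^+$ be the union of $L$ and the sets $E(x,y)$ for all crossing pairs $x,y\in L$. Equivalently, $L^+=\bigcup_{x\in L}(T_xL\cup T_x^{-1}L)$.

\begin{lemma}\label{lem:plus}
\leavevmode
\begin{enumerate}
\item For each $e\in L^+\setminus L$, the set $L\cup\{e\}$ has trivial pointwise stabilizer.
\item Eventually, $\phi$ agrees on $L^+$ with a mapping class.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A mapping class fixing $L\cup\{e\}$ pointwise preserves orientation, since otherwise it would exchange the two elements of the set $E(x,y)$ containing $e$. Choose a representative preserving each curve of $L$. It fixes every intersection point. Three of these lie on $b_2$, so it preserves the direction of $b_2$. It then preserves the direction of each curve crossing $b_2$, and inductively of all curves of $L$. As $L$ fills $S$, the Alexander method shows that the mapping class is trivial.

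(2) By Lemmas \ref{lem:tree} and \ref{lem:one}(2), we may assume that $\phi$ fixes $L$ pointwise and permutes each $E(x,y)$. Suppose that distinct curves $y,y'\in L$ cross $x\in L$. Then $T_xy$ is adjacent to $T_xy'$, whereas its algebraic intersection number with $T_x^{-1}y'$ is $\pm2$. So if $\phi$ fixes $E(x,y)$ pointwise, it also fixes $E(x,y')$ pointwise. Since the crossing graph is connected, $\phi$ acts trivially on all these pairs or on none. Thus $\phi$ agrees on $L^+$ with the identity or with $\rho$.
\end{proof}

We can now prove statement (A).

\begin{proposition}\label{prop:A}
For every finite set $F\subset\N$, the map $\phi$ eventually agrees on $F$ with a mapping class.
\end{proposition}
\begin{proof}
Let $f\in\Mod(S)$. Applying Lemma \ref{lem:plus} to $\phi\circ f$, we see that $\phi$ eventually agrees on $f(L^+)$ with a unique mapping class $h_f$. If $f'=fT_x^{\pm1}$ with $x\in L$, then $f(L^+)\cap f'(L^+)$ contains $f(L\cup T_x^{\pm1}L)$. This set has trivial pointwise stabilizer, so eventually $h_f=h_{f'}$. By induction on word length, for each product $f$ of twists about curves of $L$ and their inverses, eventually $h_f=h_{\mathrm{id}}$. Finitely many of the sets $f(L)$, with $f$ such a product, cover $F$.
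\end{proof}

\section{Finite rigid exhaustion}\label{sec:B}

It remains to prove statement (B). We call a pair of crossing curves in $C$ a \emph{flag}, and show that $C\cup\Phi\cup E(x,y)$ is a suitable set for any flag $\{x,y\}$.

\subsection{Enlarging the finite set}
We begin with two observations.

First, a Hamiltonian cycle of the wheel gives a closed chain of $2g+2$ curves in $C$, which includes all the vertex curves. Every flag lies in such a closed chain, since every edge of the wheel lies on a Hamiltonian cycle. Any $2g$ consecutive curves of the closed chain cut $\bar S$ into a disk. Hence, if we delete three consecutive curves, the complement in $\bar S$ of the remaining chain is an annulus around the middle one. If we delete four, it is a one-holed torus containing the middle two.

Second, let $K\subset C$ be a chain of at least two curves that contains a side $u$ of $H$, and take a fan at $u$ with arc $\gamma$. A curve of $K$ crossing $u$ cuts each annulus between consecutive curves of the fan into a once-punctured disk. Therefore:
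\begin{itemize}
\item[$(*)$] The curves of $K\cup\{u_1,\dots,u_j\}$ fill a regular neighborhood of $K\cup\gamma_j$. The complement of this neighborhood is a copy of $\bar S\setminus K$ with the punctures $p_{j+1},\dots,p_n$.
\end{itemize}

\begin{lemma}\label{lem:fans}
For each $u\in\{o,b_1,b_g\}$ there is a fan $\Phi_u$ at $u$ such that $\cl{C\cup\Phi_u}=\cl{C\cup\Phi}$.
\end{lemma}
\begin{proof}
Let $Z$ be the closed chain $o,a_1,b_1,c_1,\dots,c_{g-1},b_g,a_g$, and let $u,v\in Z$ be distinct, disjoint sides of $H$. Given a fan at $u$, prolong its arc inside $H$, from the last puncture, until it ends on $v$. Read backwards, the arc defines a fan at $v$.

Obtain $K$ from $Z$ by deleting $v$ and the two curves crossing it. Then $u\in K$. For $1\leq j\leq n$, observation $(*)$ shows that $K\cup\{u_1,\dots,u_{n-j}\}$ fills the complement of an annulus around $v$ that contains the last $j$ punctures. This annulus is bounded by $v_0$ and $v_j$, and it is cut into pairs of pants by $v_1,\dots,v_{j-1}$. Hence
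\[K\cup\{u_1,\dots,u_{n-j}\}\cup\{v_0,\dots,v_{j-1}\}\quad\text{determines}\quad v_j.\]
By induction on $j$, the fan at $v$ lies in $\cl{C\cup\{u_0,\dots,u_n\}}$. The same holds with $u$ and $v$ exchanged. Now apply this with $(u,v)=(a_1,b_g)$, and then with $(b_g,o)$ and $(b_g,b_1)$.
\end{proof}

To each flag $\{x,y\}$ we attach a set of curves as follows. Take a closed chain of length $2g+2$ in $C$ containing the flag. Delete $x$, $y$ and the two other curves of the chain that cross them, and call the remaining chain $K$. Only two vertex curves were deleted, so $K$ contains some $u\in\{o,b_1,b_g\}$. Put
\[B(x,y)=K\cup\Phi_u\subset\cl{C\cup\Phi}.\]
The curves of $B(x,y)$ are adjacent to $x$ and $y$. By $(*)$, they fill the complement of the $0$-handle filled by $x$ and $y$.

\begin{lemma}\label{lem:flags}
The set $D=\cl{C\cup\Phi\cup E(x,y)}$ is the same for all flags $\{x,y\}$.
\end{lemma}
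\begin{proof}
Let $\{x,y\}$ and $\{x,y'\}$ be distinct flags. A vertex of $\N$ adjacent to all curves of $B(x,y)$ lies in the $0$-handle filled by $x$ and $y$. By Lemma \ref{lem:slopes}(1), the set $B(x,y)\cup\{y'\}$ determines $y$. The twist $T_x$ fixes $B(x,y)$ pointwise, so
\[B(x,y)\cup\{T_x^{\pm1}y'\}\quad\text{determines}\quad T_x^{\pm1}y.\]
Thus $E(x,y)\subset\cl{C\cup\Phi\cup E(x,y')}$, and likewise with $y$ and $y'$ exchanged. The lemma follows because the crossing graph of $C$ is connected.
\end{proof}

\subsection{Constructing the exhaustion}

\begin{proposition}\label{prop:B}
We have $D=\N$.
\end{proposition}
\begin{proof}
Since $L\subset C\cup\Phi$, it suffices to show that $T_z^{\pm1}D\subset D$ for every $z\in C\cup\Phi$.

Suppose first that $z\in C$. Choose a flag $\{z,w\}$, write $B(z,w)=K\cup\Phi_u$, and choose a flag $\{x,y\}$ in $K$. By Lemmas \ref{lem:fans} and \ref{lem:flags},
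\[D=\cl{C\cup\Phi_u\cup E(x,y)}.\]
The twists $T_z^{\pm1}$ fix $\Phi_u\cup E(x,y)$ pointwise. They send each $c\in C$ either to itself or into $E(z,c)$, which lies in $D$ by Lemma \ref{lem:flags}. Hence $T_z^{\pm1}D\subset D$.

Now let $z\in\Phi$, and write $D=\cl{C\cup\Phi\cup E(a_2,b_2)}$. The twists $T_z^{\pm1}$ fix every curve of $C\cup\Phi\cup E(a_2,b_2)$ except $o$ and $b_1$. If $c$ is one of these two curves, then $T_z^{\pm1}c=T_c^{\mp1}z$, which lies in $D$ by the first case. Again $T_z^{\pm1}D\subset D$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:fr} and \ref{thm:exh}]
Let $F=C\cup\Phi\cup E(a_2,b_2)$. This finite set has trivial pointwise stabilizer by Lemma \ref{lem:plus}(1). Propositions \ref{prop:A} and \ref{prop:B} supply the other two hypotheses of Lemma \ref{lem:criterion}. So, for some $k_0$, the complexes $X_i=F^{k_0+i}$ are finite rigid sets with trivial pointwise stabilizer. They increase and their union is $\N$. This proves Theorem \ref{thm:exh}, and Theorem \ref{thm:fr} holds with $X=X_1$.
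\end{proof}

\end{document}
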